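\documentclass[leqno, letterpaper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\ZE}{\widetilde{\mathcal Z}}
\newcommand{\IE}{\widetilde I}
\newcommand{\oI}{\overline I}
\newcommand{\gE}{\widetilde\gamma}
\newcommand{\gth}{\gamma_{\rm thin}}
\newcommand{\gEth}{\widetilde\gamma_{\rm thin}}
\newcommand{\zk}{\Z^{\swarrow k}}
\newcommand{\area}{\text{\tt area}}
\newcommand{\sq}{\text{\tt square}}
\newcommand{\Span}{\text{\tt Span}}
\newcommand{\Econv}{\overset{\mathrm E}{\longrightarrow}}
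\newcommand{\hf}{{\textstyle\frac12}}

\begin{document}

\begin{center}\Large
{\bf Short proofs of the limit theorems for\\ neighborhood growth on the Hamming plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gravner, Sivakoff and Slivken proved that the spanning probability for neighborhood growth on the Hamming plane obeys a power law, and that the exponent has a scaling limit as the Young diagram defining the rule grows. We give short, self-contained proofs of both theorems. A marking argument places the exponent between two values of a simpler extremal quantity, whose limit exists because spanning sets can be blown up. The limits for the smallest spanning sets and the smallest thin spanning sets are special cases.
\end{abstract}

\section{Introduction}

We study a growth process on $\bZ_+^2$ in which every site interacts with its whole row and its whole column. We refer to rows and columns as {\it lines\/}, and write $R_{a,b}=\{0,\ldots,a-1\}\times\{0,\ldots,b-1\}$. A {\it zero-set\/} is a finite Young diagram $\Z\subseteq\bZ_+^2$, that is, a finite set closed under decreasing either coordinate. Given a set $A$ of {\it occupied\/} sites, the {\it count\/} of a line $L$ is $|A\cap L|$. The set $\cT(A)$ consists of $A$ and all sites whose row count $u$ and column count $v$ satisfy $(u,v)\notin\Z$. The map $\cT$ is monotone and commutes with permutations of rows and of columns. We say that $A$ {\it spans\/} if $\bigcup_t\cT^t(A)=\bZ_+^2$. Let $\cA$ be the family of finite spanning sets and $\gamma(\Z)$ the least size of a member of $\cA$. A set is {\it thin\/} if each of its points is alone in its row or alone in its column, and $\gth(\Z)$ is the least size of a thin spanning set.

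This {\it neighborhood growth\/} was introduced by Gravner, Sivakoff and Slivken \cite{GSS}. Triangular zero-sets give bootstrap percolation \cite{CLR,AL}, studied on Hamming graphs in \cite{GHPS}, and rectangular ones give line percolation \cite{BBLN}. Later papers treat the maximal spanning time \cite{GPS} and spanning within a prescribed time \cite{GKMR}. Our aim is to simplify the proofs of the two limit theorems of \cite{GSS}, for which we know of no other proofs. We begin with a bound that one of them requires. (Numbers of results in \cite{GSS} refer to its arXiv version.)

\begin{theorem}[{\cite[Theorem 1.1]{GSS}}]\label{thm-area}
Every zero-set satisfies $\frac14|\Z|\le\gamma(\Z)\le|\Z|$.
\end{theorem}

Fix $\alpha,\beta\ge0$. Let $\omega_0$ contain each site of $R_{N,M}$ independently with probability $p$. As $p\to0$, we assume that $N,M\to\infty$, with $\log N/\log(1/p)\to\alpha$ and $\log M/\log(1/p)\to\beta$. Let $\Span$ be the event that $\omega_0$ spans. The {\it large deviation rate\/} is
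$$
I(\alpha,\beta,\Z)=\lim_{p\to0}\frac{\log\bP_p(\Span)}{\log p}.
$$
With $\pi_x$ and $\pi_y$ the coordinate projections, define for finite sets
$$
\sigma(B)=|B|-\alpha|\pi_x(B)|-\beta|\pi_y(B)|,\qquad \rho(A)=\max_{B\subseteq A}\sigma(B)\ge0.
$$
Let $\partial_o\Z$ be the set of $(u,v)\in\bZ_+^2\setminus\Z$ with $(u-1,v)\in\Z$ or $(u,v-1)\in\Z$. We write $\vee$ for maximum and $\wedge$ for minimum.

\begin{theorem}[{\cite[Theorem 1.3]{GSS}}]\label{thm-ld}
Let $\Z$ be a nonempty zero-set. The rate $I$ exists, and there is a finite family $\cA_0\subseteq\cA$, depending only on $\Z$, such that
\begin{equation}\label{eq-var}
I(\alpha,\beta,\Z)=\inf_{A\in\cA}\rho(A)=\min_{A\in\cA_0}\rho(A).
\end{equation}
In $(\alpha,\beta)$, the rate is continuous, piecewise linear, nonincreasing in each variable, and concave on $\{\alpha+\beta\le1\}$. It equals $\gamma(\Z)$ at $(0,0)$ and is strictly smaller elsewhere. Its support is the set of $(\alpha,\beta)\in[0,1]^2$ for which
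$$
m(\alpha,\beta):=\min_{(u,v)\in\partial_o\Z}\,[u(1-\alpha)-\beta]\vee[v(1-\beta)-\alpha]\ge0.
$$
At all other points of $[0,1]^2$, $\bP_p(\Span)\to1$.
\end{theorem}

For $\Z=\emptyset$ every set spans, so $I=\gamma=0$ and (\ref{eq-var}) is trivial.

The second limit theorem concerns large diagrams. A {\it Euclidean zero-set\/} is a set $\ZE\subseteq\bR_+^2$ that is closed under decreasing either coordinate and equals the closure of $\ZE\cap(0,\infty)^2$. It may be unbounded. We write $\ZE_n\Econv\ZE$ if
\begin{itemize}
\item[(C1)] $\ZE_n\cap[0,R]^2\to\ZE\cap[0,R]^2$ in the Hausdorff metric for each $R>0$, and
\item[(C2)] $\area(\ZE_n)\to\area(\ZE)$.
\end{itemize}
For $A\subseteq\bZ_+^2$, let $\sq(A)=A+[0,1]^2$.

\begin{theorem}[{\cite[Theorem 1.4]{GSS}}]\label{thm-conv}
To each Euclidean zero-set $\ZE$ one can assign a function $\IE(\cdot,\cdot,\ZE)$ on $[0,1]^2$ and values $\gE(\ZE)=\IE(0,0,\ZE)$ and $\gEth(\ZE)$ with the following properties. Whenever $\Z_n$ are zero-sets, $0<\delta_n\to0$ and $\delta_n\sq(\Z_n)\Econv\ZE$,
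\begin{equation}\label{eq-conv}
\delta_n^2I(\alpha,\beta,\Z_n)\to\IE(\alpha,\beta,\ZE),\qquad
\delta_n^2\gamma(\Z_n)\to\gE(\ZE),\qquad
\delta_n^2\gth(\Z_n)\to\gEth(\ZE).
\end{equation}
If $\area(\ZE)=\infty$, then $\IE=\infty$ on $[0,1)^2$ and $\gEth(\ZE)=\infty$. If $\area(\ZE)<\infty$, then $\IE(\cdot,\cdot,\ZE)$ is finite, concave and continuous, $\gEth(\ZE)$ is finite, and the first limit in (\ref{eq-conv}) is uniform on $[0,1]^2$. In this case, $\ZE_n\Econv\ZE$ implies $\IE(\cdot,\cdot,\ZE_n)\to\IE(\cdot,\cdot,\ZE)$ uniformly.
\end{theorem}

We keep one central idea of \cite{GSS}, which is to compare $I$ with an {\it enhancement rate\/} $\oI$. The simplifications are as follows.
\begin{itemize}
\item The hard direction of this comparison is a six-step rearrangement with error terms in \cite[Lemma 6.3]{GSS}. We mark $k$ points on each line and get an inequality with no error term (Theorem~\ref{thm-sandwich}).
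\item Convergence of $\oI$ is proved in \cite{GSS} through a growth process on $\bR_+^2$, with a separate truncation theorem for unbounded shapes. We use one inequality between discrete diagrams (Lemma~\ref{lem-two}), which covers both bounded and unbounded shapes.
\item Thin sets need no separate limit argument, because $\gEth(\ZE)=2\IE(\hf,\hf,\ZE)$.
\item For Theorem~\ref{thm-ld}, a count of moves (Lemma~\ref{lem-bounded}) replaces the theory of pattern-inclusion dynamics and the inductive bound on the completion time.
\end{itemize}
No result from \cite{GSS} or the later papers is assumed. Borrowed arguments are credited where they occur.

Section~\ref{sec-prelim} sets up the enhancement rate. Theorems~\ref{thm-area}, \ref{thm-ld} and~\ref{thm-conv} are proved in Sections~\ref{sec-small}, \ref{sec-ld} and~\ref{sec-limit}, respectively. Section~\ref{sec-bounds} is not needed for these proofs. It recovers the remaining general results of \cite{GSS} on $\IE$, some in sharper form.

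\section{Preliminaries}\label{sec-prelim}

Throughout, $a,b\ge1$ denote integers with $\Z\subseteq R_{a,b}$. We will often use this observation:
\begin{itemize}
\item[($*$)] If all intersections of some $a$ columns with some $b$ rows become occupied, then every site does.
\end{itemize}
Indeed, the $b$ rows fill in one step, and then every column fills. In this section $\alpha,\beta\in[0,1]$.

\subsection{The enhanced neighborhood growth}

A {\it triple\/} $(A,f,g)$ consists of a finite set $A\subseteq\bZ_+^2$ and two finitely supported sequences $f,g$ of nonnegative integers, with sums $|f|$ and $|g|$. Its dynamics starts from $A$ and follows the usual rule, except that $f_j$ is always added to the count of row $j$, and $g_i$ to the count of column $i$. The counts at time $0$, with these additions, are the {\it initial counts\/}. The triple {\it spans\/} if every site becomes occupied, and ($*$) still applies. Following \cite{GSS}, we define the {\it cost\/} of the triple as
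$$
|A|+(1-\alpha)|f|+(1-\beta)|g|,
$$
and the {\it enhancement rate\/} $\oI(\Z)=\oI(\alpha,\beta,\Z)$ as the infimum of the costs of spanning triples. For $k\ge0$, let
$$
\zk=\{(u,v)\in\bZ_+^2:(u+k,v+k)\in\Z\}.
$$

The next two lemmas adapt Lemmas 2.5 and 6.2 of \cite{GSS}; see also \cite[Section 2]{GKMR}.

\begin{lemma}\label{lem-compare}
Suppose $(A,f,g)$ spans for $\Z$. If $A'\subseteq A$, and passing to $(A',f',g')$ lowers no initial count by more than $k$, then $(A',f',g')$ spans for $\zk$.
\end{lemma}

\begin{proof}
Let $A_t$ and $A_t'$ be the occupied sets in the two dynamics. We show by induction that $A_t\setminus A\subseteq A_t'$. If this holds at time $t$, then $A_t'$ includes the disjoint sets $A'$ and $A_t\setminus A$. So every count at time $t$ in the second dynamics is at least the corresponding count in the first, minus $k$. Any site that the first dynamics adds next is therefore in $A_{t+1}'$. Hence all sites outside $A$ become occupied in the second dynamics, and ($*$) applies.
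\end{proof}

\begin{lemma}\label{lem-realize}
If $(A,f,g)$ spans, there is a spanning set $A^*$ of size $|A|+|f|+|g|$ such that $\rho(A^*)$ is at most the cost of the triple. If $A=\emptyset$, then $A^*$ is thin.
\end{lemma}

\begin{proof}
Move each $(i,j)\in A$ to $(2i,2j)$. Add a set $H$ with $f_j$ points in row $2j$, for each $j$, all points of $H$ lying in distinct odd columns. Add a set $V$ with $g_i$ points in column $2i$, for each $i$, all points of $V$ lying in distinct odd rows. Call the result $A^*$. By induction, if the triple occupies $(i,j)$ by time $t$, then $(2i,2j)\in\cT^t(A^*)$. So $A^*$ spans, by ($*$). Any $B\subseteq A^*$ has $|\pi_x(B)|\ge|B\cap H|$ and $|\pi_y(B)|\ge|B\cap V|$, whence $\sigma(B)\le|A|+(1-\alpha)|H|+(1-\beta)|V|$.
\end{proof}

In particular, $\oI(0,0,\Z)=\gamma(\Z)$.

\subsection{Perturbations and blow-ups of $\Z$}

For an integer $q\ge1$, the {\it blow-up\/} of $S\subseteq\bZ_+^2$ is $S^{(q)}=\{(i,j):(\lfloor i/q\rfloor,\lfloor j/q\rfloor)\in S\}$.

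\begin{lemma}\label{lem-props}
The rate $\oI$ is nondecreasing in $\Z$, and has the following properties.
\begin{itemize}
\item[(a)] $\oI(\Z)\le\oI(\zk)+|\Z|-|\zk|$, and $\oI(\Z)\le(1-(\alpha\vee\beta))|\Z|$.
\item[(b)] $\oI(\Z^{(q)})\le q^2\,\oI(\Z)$.
\item[(c)] $\oI(\cdot,\cdot,\Z)$ is concave on $[0,1]^2$, and is nonincreasing and $|\Z|$-Lipschitz in each variable.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity in $\Z$ is clear.

(a) Let $z_0$ be the length of the bottom row of $\Z$, and let $\Z'$ be the diagram left when this row is deleted. Take a triple that spans for $\Z'$, and insert below it a new empty row with enhancement $z_0$. Under $\Z$, the new row fills in one step. It then adds $1$ to every column count, so the other rows fill as they did under $\Z'$. Thus $\oI(\Z)\le\oI(\Z')+(1-\alpha)z_0$. The same holds for the first column, with $\beta$ in place of $\alpha$. Deleting $k$ rows and $k$ columns gives the first bound. Deleting all rows, or all columns, gives the second.

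(b) Replace a spanning triple $(A,f,g)$ by $A^{(q)}$ with the enhancements $qf_{\lfloor j/q\rfloor}$ and $qg_{\lfloor i/q\rfloor}$. This multiplies counts by $q$ and the cost by $q^2$. As $(qu,qv)\in\Z^{(q)}$ exactly when $(u,v)\in\Z$, the new dynamics is at all times the blow-up of the old.

(c) The rate is an infimum of affine functions that are nonincreasing in each variable. By (a), the concave nondecreasing function $s\mapsto\oI(1-s,\beta,\Z)$ lies between $0$ and $s|\Z|$, so its slopes are in $[0,|\Z|]$. The other variable is symmetric.
\end{proof}

\section{Smallest spanning sets}\label{sec-small}

\subsection{Proof of Theorem~\ref{thm-area}}

Inequality (\ref{eq-rs}) below is essentially one direction of the infimal sum criterion for spanning in \cite[Section 2.3]{GPS}.

\begin{lemma}\label{lem-area}
For $0<\alpha<1$, $\oI(\alpha,1-\alpha,\Z)\ge\alpha(1-\alpha)|\Z|$.
\end{lemma}

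\begin{proof}
Let $(A,f,g)$ span. Let $r_0\ge r_1\ge\cdots$ be its sorted initial row counts, $s_\ell$ the number of columns with initial count above $\ell$, and $z_v$ the length of row $v$ of $\Z$. Given $j,\ell\ge0$, occupy $A$, the $j$ rows with the largest initial counts, and the $s_\ell$ columns just mentioned. This set is not the whole plane, so the rule must add a site to it. That site has row count at most $r_j+s_\ell$ and column count at most $\ell+j$. Hence $(r_j+s_\ell,j+\ell)\notin\Z$, that is,
\begin{equation}\label{eq-rs}
z_{j+\ell}\le r_j+s_\ell.
\end{equation}
It follows that $z_{\lfloor t\rfloor}\le r_{\lfloor\alpha t\rfloor}+s_{\lfloor(1-\alpha)t\rfloor}$ for real $t\ge0$. Integrating over $t$ gives
$$
|\Z|\le\frac{|A|+|f|}{\alpha}+\frac{|A|+|g|}{1-\alpha}=\frac{|A|+(1-\alpha)|f|+\alpha|g|}{\alpha(1-\alpha)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-area}]
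By Lemmas~\ref{lem-props} and~\ref{lem-area}, $\frac14|\Z|\le\oI(\hf,\hf,\Z)\le\oI(0,0,\Z)\le|\Z|$, and $\oI(0,0,\Z)=\gamma(\Z)$.
\end{proof}

\subsection{Spanning subsets of bounded size}

The next lemma is a relative of the bound $2ab+5$ on the spanning time in \cite[Theorem 1.1]{GPS}, which would give it with a larger $K$. We prove it directly, by slowing down the dynamics, a device used in several places in \cite{GSS}.

\begin{lemma}\label{lem-bounded}
Every $A\in\cA$ has a spanning subset with at most $K=(a+b)(ab+a+b)$ points.
\end{lemma}

\begin{proof}
We enlarge the set $S=A$ by moves, stopping once $S$ includes $b$ whole rows or $a$ whole columns. Call a line {\it ripe\/} if it is not included in $S$ and is either a row with count at least $a$ or a column with count at least $b$. If there is a ripe line, the move adds it to $S$. There are at most $a+b$ such moves.

Suppose no line is ripe. Choose a set $J$ of $b$ rows that maximizes $\sum_{L\in J}(a\wedge|S\cap L|)$, and let $\Phi(S)\le ab$ be the maximum. Since $S$ spans, there is a site $x\in\cT(S)\setminus S$. Its column has count below $b$, and so meets a row of $J$ at a site $y\notin S$. If the row of $x$ is in $J$, we take $y=x$. The rows of $x$ and $y$ have counts below $a$, and by the choice of $J$ the count for $y$ is at least that for $x$. Thus $y\in\cT(S)$. The move adds $y$ to $S$, which increases $\Phi$. As $\Phi$ never decreases, there are at most $ab$ such moves.

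Each move is caused by at most $a+b$ points of the current $S$: either $a$ or $b$ points of the ripe line, or the points on the two lines through $y$. Let $A'$ consist of the points of $A$ that are used in this way, so that $|A'|\le K$. By induction, the sites added in move $t$ belong to $\cT^t(A')$. So $A'$ spans, by ($*$).
\end{proof}

\section{Large deviation rate: existence and support}\label{sec-ld}

A {\it copy\/} of $A$ is its image under permutations of rows and columns. The following lemma, essentially \cite[Lemma 4.2]{GSS}, is the standard second moment estimate for small subgraphs of a random graph \cite[Chapter 3]{JLR}.

\begin{lemma}\label{lem-copy}
For finite $A$, the probability that $\omega_0$ includes a copy of $A$ is $p^{\rho(A)+o(1)}$. It tends to $1$ if $\sigma(B)<0$ for all nonempty $B\subseteq A$.
\end{lemma}

\begin{proof}
Let $\mu(B)=N^{|\pi_x(B)|}M^{|\pi_y(B)|}p^{|B|}=p^{\sigma(B)+o(1)}$. By the union bound, the probability is at most $\mu(B)$ for each $B\subseteq A$.

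A {\it placement\/} maps the columns and rows that meet $A$ injectively to those of $R_{N,M}$. Let $X$ count the placements that send $A$ into $\omega_0$, so that $\bE X\sim\mu(A)$. Pairs of placements with disjoint images of $A$ contribute at most $(\bE X)^2$ to $\bE X^2$. Now consider pairs whose images intersect exactly in the image of $B\ne\emptyset$ under the first placement. They share at least $|\pi_x(B)|$ columns and $|\pi_y(B)|$ rows, so they contribute $O(\mu(A)^2/\mu(B))$. Therefore, for a constant $C=C(A)$ and small $p$,
$$
\bP_p(X>0)\ge\frac{(\bE X)^2}{\bE X^2}\ge\Big(1+C\sum_{\emptyset\ne B\subseteq A}\mu(B)^{-1}\Big)^{-1}.
$$
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ld}]
Let $\cA_0$ consist of the spanning subsets of $R_{K,K}$ with at most $K$ points. By Lemma~\ref{lem-bounded}, a finite set spans if and only if it includes a copy of a member of $\cA_0$. Lemma~\ref{lem-copy} and the union bound give $I=\min_{\cA_0}\rho$. This equals $\inf_\cA\rho$, as $\rho$ is monotone under inclusion and takes the same value on all copies.

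So $I$ is a finite minimum of finite maxima of nonincreasing affine functions. This gives continuity, piecewise linearity and monotonicity. If $\alpha+\beta\le1$, adding a point never lowers $\sigma$, so $\rho(A)=\sigma(A)$. Hence $I$ is concave there and $I(0,0,\Z)=\gamma(\Z)$. If $(\alpha,\beta)\ne(0,0)$, then $\rho(A)<|A|$ for nonempty $A$, so $I<\gamma$. Lemma~\ref{lem-realize} also gives
\begin{equation}\label{eq-upper}
I\le\oI\quad\text{on }[0,1]^2.
\end{equation}
By Lemma~\ref{lem-props}(a) and monotonicity, $I=0$ when $\alpha\vee\beta\ge1$.

We find the support as in \cite{GSS}. Let $(\alpha,\beta)\in[0,1]^2$. Any $A\in\cA$ adds a site in its first step, so for some $(u,v)\in\partial_o\Z$ it has $u$ points in one row and $v$ points in one column. Taking these two sets as $B$ shows that $\rho(A)\ge m(\alpha,\beta)$. Hence $I\ge m$.

If $m(\alpha,\beta)<0$, pick $(u,v)\in\partial_o\Z$ with $u(1-\alpha)<\beta$ and $v(1-\beta)<\alpha$. Let $A$ consist of $b$ groups of $u$ points, each group in one row, and $a$ groups of $v$ points, each group in one column, with no line meeting two groups. The intersections of these rows and columns are occupied in one step, so $A$ spans by ($*$). The function $\sigma$ is additive over the groups and negative on each nonempty subset of a group. By Lemma~\ref{lem-copy}, $\bP_p(\Span)\to1$, and so $I=0$.

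It remains to show that the closed set $\{m\ge0\}$ is the closure of $\{m>0\}$. Let $m(\alpha,\beta)\ge0$, $0\le t<1$ and $(u,v)\in\partial_o\Z$. By symmetry, assume $u(1-\alpha)\ge\beta$. If $u\ge1$, then $u(1-t\alpha)>t\beta$. If $u=0$, then $\beta=0$ and $v\ge1$, so $v(1-t\beta)>t\alpha$. Thus $m(t\alpha,t\beta)>0$, and we let $t\to1$.
\end{proof}

\section{Euclidean limit of neighborhood growth}\label{sec-limit}

\subsection{Comparison with the enhancement rate}

The next theorem is the key step. The set $B$ in its proof is the set $A_{>k}$ of \cite{GSS}.

\begin{theorem}\label{thm-sandwich}
If $k\ge1$ is an integer and $\alpha\vee\beta\le k/(k+1)$, then
$$
\oI(\zk)\le I(\Z)\le\oI(\Z).
$$
\end{theorem}

\begin{proof}
The upper bound is (\ref{eq-upper}). For the lower bound, fix $A\in\cA$. Let each line mark $k$ of the points of $A$ on it, or all of them if there are at most $k$. Build a triple by treating each point of $A$ as follows.
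\begin{center}
\begin{tabular}{llc}
marked by & action & cost\\ \hline
neither line & keep it & $1$\\
its column only & delete it and add $1$ to the enhancement of its row & $1-\alpha$\\
its row only & delete it and add $1$ to the enhancement of its column & $1-\beta$\\
both lines & delete it & $0$
\end{tabular}
\end{center}
The initial count of each line drops by exactly the number of points that it marked. By Lemma~\ref{lem-compare}, the triple spans for $\zk$. By (\ref{eq-var}), it suffices to find $B\subseteq A$ with $\sigma(B)$ at least the total cost.

Call a line {\it heavy\/} if it has more than $k$ points of $A$, and let $B$ be the set of points of $A$ on heavy lines. Points of $A\setminus B$ are marked twice and cost nothing. Every line that meets $B$ has marked a point of $B$, and a heavy line has marked $k$ of them. Let each column that meets $B$ divide a charge $\alpha$ equally among the points of $B$ that it marked. Let each row that meets $B$ do the same with a charge $\beta$. Then
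$$
\sigma(B)=\sum_{x\in B}(1-\text{charge of }x).
$$
In the first three cases of the table the charge is at most $0$, $\alpha$ and $\beta$, respectively. In the last case one of the two lines is heavy, so the charge is at most $(\alpha\vee\beta)(1+1/k)\le1$. Thus each term of the sum is at least the cost of its point.
\end{proof}

Combining this with Lemma~\ref{lem-props}(a), we get, for every $k\ge1$ and all $(\alpha,\beta)\in[0,1]^2$,
\begin{equation}\label{eq-close}
0\le\oI(\Z)-I(\Z)\le\big(|\Z|-|\zk|\big)\vee\frac{|\Z|}{k+1}.
\end{equation}
The first term of the maximum covers the case $\alpha\vee\beta\le k/(k+1)$. In the other case, $\oI(\Z)$ itself is at most the second term.

\begin{lemma}\label{lem-thin}
For every zero-set, $2I(\hf,\hf,\Z)\le\gth(\Z)\le2\oI(\hf,\hf,\Z)$.
\end{lemma}

\begin{proof}
Let $\alpha=\beta=\hf$. Every subset $B$ of a thin set $A$ has $|\pi_x(B)|+|\pi_y(B)|\ge|B|$. So $\rho(A)\le|A|/2$, which gives the first bound. For the second, let $(A,f,g)$ span. Delete $A$, adding its row counts to $f$ and its column counts to $g$. The new triple spans, by Lemma~\ref{lem-compare} with $k=0$. Lemma~\ref{lem-realize} turns it into a thin spanning set of size $2|A|+|f|+|g|$, which is twice the original cost.
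\end{proof}

\subsection{The limit of the enhancement rate}

We use blow-ups to compare two diagrams at different scales, and then argue as in Fekete's lemma on subadditive sequences. For $Y\subseteq\bR_+^2$, let $h(Y,\epsilon)$ be the area of the part of $Y$ within distance $\epsilon$ of the axes. If $Y=\delta\,\sq(\Z)$, then $\delta^2(|\Z|-|\zk|)=h(Y,k\delta)$.

\begin{lemma}\label{lem-two}
Let $Y=\delta\,\sq(\Z)$, $Y'=\delta'\sq(\Z')$ and $\epsilon>0$. If $\area(Y\setminus Y')\le\epsilon^2$, then
$$
\delta^2\,\oI(\Z)\le(\delta+\delta')^2\,\oI(\Z')+h(Y,\epsilon+\delta).
$$
\end{lemma}

\begin{proof}
Let $k=\lceil\epsilon/\delta\rceil$ and $q=\lceil\delta'/\delta\rceil$. If $(u,v)\in\zk$, the open square of side $(k+1)\delta>\epsilon$ with lower left corner $\delta(u,v)$ lies in $Y$, and so it meets $Y'$. Hence some $(u',v')\in\Z'$ has $\delta u<\delta'(u'+1)$ and $\delta v<\delta'(v'+1)$. Then $\lfloor u/q\rfloor\le u'$ and $\lfloor v/q\rfloor\le v'$. This proves that $\zk\subseteq(\Z')^{(q)}$. By Lemma~\ref{lem-props},
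$$
\oI(\Z)\le q^2\,\oI(\Z')+|\Z|-|\zk|.
$$
Multiply by $\delta^2$, and use $q\delta\le\delta+\delta'$ and $k\delta\le\epsilon+\delta$.
\end{proof}

Call a point $z$ of a Euclidean zero-set $\ZE$ {\it inner\/} if $z+(\epsilon,\epsilon)\in\ZE$ for some $\epsilon>0$. A line of slope $1$ contains at most one point of $\ZE$ that is not inner, so almost every point of $\ZE$ is inner.

Assume that $\area(\ZE)<\infty$. We say that $(\Z_n,\delta_n)$ {\it approximates\/} $\ZE$ if $\delta_n\to0$ and the sets $Y_n=\delta_n\sq(\Z_n)$ satisfy $\area(Y_n\triangle\ZE)\to0$. Such sequences exist. Indeed, for $\delta_n=1/n$ and $\Z_n=\{x\in\bZ_+^2:(x+(1,1))/n\in\ZE\}$, the sets $Y_n$ lie in $\ZE$ and eventually contain each inner point. For any approximating sequence,
\begin{equation}\label{eq-h}
h(Y_n,\epsilon_n)\to h(\ZE,\epsilon)\ \text{ if }\epsilon_n\to\epsilon\ge0,\qquad\text{and}\qquad \lim_{\epsilon\to0}h(\ZE,\epsilon)=h(\ZE,0)=0.
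\end{equation}

\begin{lemma}\label{lem-limit}
If $\area(\ZE)<\infty$, there is a finite, concave and continuous function $\IE(\cdot,\cdot,\ZE)$ on $[0,1]^2$ to which $\delta_n^2\,\oI(\cdot,\cdot,\Z_n)$ converges uniformly, for every sequence that approximates $\ZE$.
\end{lemma}

\begin{proof}
Fix $(\alpha,\beta)$. The numbers $J_n=\delta_n^2\,\oI(\Z_n)\le\area(Y_n)$ are bounded. Given $\epsilon>0$, Lemma~\ref{lem-two} shows that for all large $n$ and $\ell$,
$$
J_n\le(1+\delta_n/\delta_\ell)^2J_\ell+h(Y_n,\epsilon+\delta_n).
$$
Letting $n\to\infty$ and then $\ell\to\infty$ gives $\limsup J_n\le\liminf J_\ell+h(\ZE,\epsilon)$. By (\ref{eq-h}), $J_n$ converges. Two approximating sequences can be interleaved, so the limit depends only on $\ZE$. By Lemma~\ref{lem-props}(c), the functions $\delta_n^2\,\oI(\cdot,\cdot,\Z_n)$ are concave and have a common Lipschitz constant. So the convergence is uniform, and the limit is concave and continuous.
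\end{proof}

\subsection{Proof of Theorem~\ref{thm-conv}}

Suppose $\ZE_n\Econv\ZE$. If $z+(2\epsilon,2\epsilon)\in\ZE$, then by (C1) the set $\ZE_n$ eventually has a point within $\epsilon$ of this one. Therefore
\begin{equation}\label{eq-inner}
\text{each inner $z\in\ZE$ has an $\epsilon>0$ such that $z+(\epsilon,\epsilon)\in\ZE_n$ for all large $n$.}
\end{equation}

\noindent{\it Case 1\/}: $\area(\ZE)<\infty$. By (\ref{eq-inner}) and dominated convergence, $\area(\ZE\setminus\ZE_n)\to0$. With (C2), this gives $\area(\ZE\triangle\ZE_n)\to0$. In particular, a sequence $(\Z_n,\delta_n)$ as in the theorem approximates $\ZE$. By (\ref{eq-close}) and (\ref{eq-h}), for every $k$,
$$
\limsup_n\,\sup_{[0,1]^2}\delta_n^2\big|\oI(\Z_n)-I(\Z_n)\big|\le\frac{\area(\ZE)}{k+1}.
$$
Hence $\delta_n^2I(\cdot,\cdot,\Z_n)$ converges uniformly to the function $\IE(\cdot,\cdot,\ZE)$ of Lemma~\ref{lem-limit}. Evaluating at $(0,0)$ gives the limit for $\gamma$. Lemma~\ref{lem-thin} gives the limit for $\gth$, with
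$$
\gEth(\ZE)=2\IE(\hf,\hf,\ZE).
$$

For the last claim of the theorem, let $\ZE_n\Econv\ZE$. We may assume that all $\ZE_n$ have finite area. Use Lemma~\ref{lem-limit} to choose $\Z_n$ and $\delta_n<1/n$ such that
$$
\area\big(\delta_n\sq(\Z_n)\triangle\ZE_n\big)<1/n\qquad\text{and}\qquad\sup_{[0,1]^2}\big|\delta_n^2\,\oI(\Z_n)-\IE(\ZE_n)\big|<1/n.
$$
Then $(\Z_n,\delta_n)$ approximates $\ZE$, and the same lemma shows that $\IE(\ZE_n)\to\IE(\ZE)$ uniformly.

\medskip\noindent{\it Case 2\/}: $\area(\ZE)=\infty$. If $\alpha\vee\beta=1$, then $I(\Z_n)=0$, and we set $\IE=0$. Otherwise, fix $k$ as in Theorem~\ref{thm-sandwich}. The cost of a triple is at least $1-(\alpha\vee\beta)$ times its cost at $(0,0)$. So Theorems~\ref{thm-sandwich} and~\ref{thm-area} give
$$
I(\Z_n)\ge\oI(\Z_n^{\swarrow k})\ge(1-(\alpha\vee\beta))\,\gamma(\Z_n^{\swarrow k})\ge{\textstyle\frac14}(1-(\alpha\vee\beta))\,|\Z_n^{\swarrow k}|.
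$$
By (\ref{eq-inner}), each inner point of $\ZE$ lies in $\delta_n\sq(\Z_n^{\swarrow k})$ for large $n$. Fatou's lemma gives $\delta_n^2|\Z_n^{\swarrow k}|\to\infty$. Thus $\delta_n^2I(\Z_n)\to\infty$ on $[0,1)^2$. As $\gth\ge\gamma=I(0,0,\cdot)$, the other two limits in (\ref{eq-conv}) are also infinite. \qed

\section{The limiting rate for large zero-sets}\label{sec-bounds}

\subsection{The variational formula}

For bounded $\ZE$, the function $\IE$ is defined in \cite[Section 6.2]{GSS} by a variational problem. We check directly that our limit is its value. Take a compact set $D\subseteq\bR_+^2$ and nonincreasing, left-continuous, compactly supported functions $\varphi,\psi\ge0$ on $[0,\infty)$. Starting from $D$, repeatedly add all points $(x,y)$ for which $(u+\varphi(y),v+\psi(x))\notin\ZE$. Here $u$ and $v$ are the lengths of the occupied parts of the horizontal and vertical lines through $(x,y)$.

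\begin{prop}
For bounded $\ZE$, the value $\IE(\alpha,\beta,\ZE)$ is the infimum of
$$
\area(D)+(1-\alpha)\int\varphi+(1-\beta)\int\psi
$$
over all $(D,\varphi,\psi)$ for which every point of $\bR_+^2$ is eventually occupied.
\end{prop}

\begin{proof}
The zero-sets $\Z_\delta=\{x\in\bZ_+^2:\delta x\in\ZE\}$ approximate $\ZE$ as $\delta\to0$. Give each site $x$ the cell $\delta(x+[0,1)^2)$.

Let $(A,f,g)$ span for $\Z_\delta$. After permuting lines, $f$ and $g$ are nonincreasing. Take $D=\delta\,\sq(A)$, and let $\varphi$ and $\psi$ have steps of width $\delta$ and heights $\delta f_j$ and $\delta g_i$. By induction on time, the cell of every occupied site is occupied. So the infimum is at most $\delta^2\,\oI(\Z_\delta)$.

Conversely, let $(D,\varphi,\psi)$ occupy every point. Let $A$ be the set of sites whose cells meet $D$, and put $f_j=\lceil\varphi(\delta j)/\delta\rceil$ and $g_i=\lceil\psi(\delta i)/\delta\rceil$. By induction, every occupied point lies in the cell of an occupied site, so $(A,f,g)$ spans for $\Z_\delta$. As $D$ is compact and $\varphi,\psi$ are Riemann integrable, $\delta^2$ times its cost tends to the displayed expression. Lemma~\ref{lem-limit} now gives both inequalities.
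\end{proof}

\subsection{General bounds and the corners}

The following proposition implies Theorems 1.5 and 1.6 of \cite{GSS}. There, (c) and (d) are obtained only asymptotically, at the ends of the diagonal. We use the same L-shaped examples.

\begin{prop}
Let $0<\area(\ZE)<\infty$ and $\alpha,\beta\in[0,1]$. Then
\begin{itemize}
\item[(a)] $(1-(\alpha\vee\beta))\,\gE\le\IE(\alpha,\beta)\le\min\{(1-(\alpha\vee\beta))\,\area(\ZE),\,(2-\alpha-\beta)\,\gE,\,\gE\}$;
\item[(b)] $\IE(\alpha,0)\ge\alpha(1-\alpha)\,\area(\ZE)$;
\item[(c)] $\IE(\alpha,\alpha)=(1-\alpha)\,\gEth$ for $\alpha\ge\hf$;
\item[(d)] the supremum of $\IE(\alpha,\alpha)/\gE$ over all such $\ZE$ is $1\wedge2(1-\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
We argue for $\oI$ and pass to the limit. Trading $A$ for enhancements, as in Lemma~\ref{lem-thin}, changes the cost of each point of $A$ from $1$ to $2-\alpha-\beta$. This gives the middle upper bound in (a), and the rest of (a) was shown above. If $\alpha=\beta\ge\hf$, the trade does not raise the cost. We may then assume $A=\emptyset$, so $\oI$ is proportional to $1-\alpha$, and (c) follows. Part (b) follows from Lemma~\ref{lem-area} and monotonicity in $\beta$.

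By (a), (c) and monotonicity, (d) follows once $\IE(\hf,\hf)/\gE$ can be made arbitrarily close to $1$. Fix an integer $c\ge2$ and let $\Z_n=R_{cn,n}\cup R_{n,cn}$, with $\delta_n=1/n$. A diagonal chain of $c$ blocks of size $n\times n$ fills $R_{cn,cn}$ in one step, so $\gamma(\Z_n)\le cn^2$. Given a spanning triple, let $F$ and $G$ be the Young diagrams whose row lengths are the numbers $r_j$ and $s_\ell$ in (\ref{eq-rs}). Then $|F|+|G|$ is twice the cost at $(\hf,\hf)$. Summing (\ref{eq-rs}) over $j+\ell=n-1$ shows that the first $n$ rows of $F$ and $G$ together hold at least $cn^2$ sites. By symmetry, so do their first $n$ columns. At most $2n^2$ sites are counted twice, so $\oI(\hf,\hf,\Z_n)\ge(c-1)n^2$. The limiting ratio is thus at least $1-1/c$.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item We have not revisited the packing theorem \cite[Theorem 1.2]{GSS}, or the exact rates for rectangles and triangles. The arguments above use neither.
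\item When $\area(\ZE)<\infty$, our proof of Theorem~\ref{thm-conv} needs only that the area of the symmetric difference tends to $0$, which is weaker than E-convergence.
\item Lemma~\ref{lem-area} gives the same constant $1/4$ as \cite{GSS}. It does not settle the question, raised there, of whether this constant can be improved.
\end{enumerate}

\begin{thebibliography}{GKMR}

\bibitem[AL]{AL} M. Aizenman, J. L. Lebowitz, {\it Metastability effects in bootstrap percolation\/}, J. Phys. A 21 (1988), 3801--3813.

\bibitem[BBLN]{BBLN} P. Balister, B. Bollob\'as, J. Lee, B. Narayanan, {\it Line percolation\/}, Random Structures Algorithms 52 (2018), 597--616.

\bibitem[CLR]{CLR} J. Chalupa, P. L. Leath, G. R. Reich, {\it Bootstrap percolation on a Bethe lattice\/}, J. Phys. C 12 (1979), L31--L35.

\bibitem[GHPS]{GHPS} J. Gravner, C. Hoffman, J. Pfeiffer, D. Sivakoff, {\it Bootstrap percolation on the Hamming torus\/}, Ann. Appl. Probab. 25 (2015), 287--323.

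\bibitem[GKMR]{GKMR} J. Gravner, M. Krnc, M. Milani\v c, J.-F. Raymond, {\it Young domination on Hamming rectangles\/}, arXiv:2501.03788.

\bibitem[GPS]{GPS} J. Gravner, J. E. Paguyo, E. Slivken, {\it Maximal spanning time for neighborhood growth on the Hamming plane\/}, arXiv:1708.01855.

\bibitem[GSS]{GSS} J. Gravner, D. Sivakoff, E. Slivken, {\it Neighborhood growth dynamics on the Hamming plane\/}, Electron. J. Combin. 24(4) (2017), P4.29; arXiv:1609.07202.

\bibitem[JLR]{JLR} S. Janson, T. \L uczak, A. Ruci\'nski, {\it Random Graphs\/}, Wiley, 2000.

\end{thebibliography}

\end{document}
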